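\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{The vacuum structures on Spi are exactly the
Einstein--Yang pseudo-Carrollian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong pseudo-Carrollian structure on Spi is shown to come from a
four-dimensional vacuum spacetime if and only if its connection is Einstein
and satisfies Yang's equation. The spacetime can be taken causally
geodesically complete and smooth at spatial infinity. We also determine which
mass aspects can accompany the structure, and realise every formal
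Beig--Schmidt solution by an exact one. The symmetry group is either the
ten-dimensional kinematical group or has dimension four or five.
\end{abstract}

\section{Introduction}

Gibbons \cite{Gibbons} observed that the Ashtekar--Hansen blow-up Spi of
spatial infinity \cite{AH} is a weak pseudo-Carrollian manifold.
Figueroa-O'Farrill, Have, Prohazka and Salzer \cite{FHPS} then studied its
homogeneous model. Borthwick and Herfray \cite{BH}, for vanishing mass aspect,
and Borthwick, Chantreau and Herfray \cite{BCH}, in general, showed that the
spacetime also induces a connection on Spi, so that the structure is strong.
These results lead from a spacetime to a structure. Our aim is to prove the
converse: we find exactly which structures occur (Theorems 1--3) and how their
symmetries compare with the kinematical group (Theorem 4).

The closest earlier work is of two kinds. The first is formal. Beig and
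Schmidt \cite{BS} derived the asymptotic field equations, and Beig \cite{Beig}
found six conditions for a power series solution when the magnetic Weyl tensor
vanishes; see also \cite{CDV,CD}. The second concerns a single slice. Huang
\cite{Huang}, LeFloch and Nguyen \cite{LN}, and Bieri et al.\ \cite{BGIMW}
construct initial data with prescribed asymptotic features, such as the
momentum and an anisotropic mass term. Obstruction-free gluing \cite{CR,MOT}
fills in an exact vacuum end with future timelike momentum. From it we take
the idea of supplying the mass by weak gravitational waves. Here the whole
asymptotic field is prescribed, including the mass, in all spacelike
directions and, if desired, to all orders.

As in \cite{AR,BCH}, asymptotic flatness refers to spatial infinity alone.
Smoothness of null infinity is neither assumed nor claimed.

\section{The structure induced on Spi}

Let $X=(t,x)$ be Cartesian coordinates for the Minkowski metric $\eta$, with
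$r=|x|$ and $n=x/r$. Outside the light cone write $X=\rho y$, where
$y=(\sinh\tau,n\cosh\tau)$ lies on the unit hyperboloid $dS_3$. Its metric is
$h$ and its Levi-Civita connection is $D$. The functions $H=\eta(L,y)$, with
$L$ constant, are the \emph{translations}. They form the solution space $T_4$
of $D_aD_bH+Hh_{ab}=0$. A dot denotes $\partial_\tau$. On the unit sphere
$\tau=0$ we write $\oint$, $\hat D$ and $\Delta$ for the integral, connection
and Laplacian.

A \emph{neighbourhood of Spi} is an open set outside the light cone which, for
each $\theta<1$, contains all sufficiently distant points of
$\{|t|\le\theta r\}$. We write $f=O(w)$ if, for each $\theta$ and each
multi-index $\alpha$, the Cartesian components of $f$ obey
$|\partial^\alpha f|\le C_{\alpha,\theta}\,w\,r^{-|\alpha|}$ at such points.
The same notation is used on $t=0$. A spacetime is \emph{asymptotically flat}
if it has a chart onto a neighbourhood of Spi in which
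\begin{equation}\label{AF}
g=\eta+\gamma+O(\rho^{-2}\log\rho),\qquad
\gamma=\frac{2\sigma}{\rho}\,d\rho^2+\rho\,(k_{ab}-2\sigma h_{ab})\,dy^ady^b .
\end{equation}
Here the \emph{mass aspect} $\sigma$ and the symmetric tensor $k$ are smooth
fields on $dS_3$. All spacetimes below are asymptotically flat. We call one
\begin{itemize}
\item \emph{smooth at Spi} if the Cartesian components of $g$ are smooth
functions of $(1/\rho,y)$ up to $1/\rho=0$;
\item \emph{regular} if it has an orientable spacelike Cauchy surface made of
a compact set and the distant part of a spacelike hyperplane through the
origin of the chart.
\end{itemize}

The chart identifies Spi with $dS_3\times\R$. Let $u$ be the fibre coordinate.
The weak structure consists of $\xi=\partial_u$ and the pull-back $g_4$ of
$h$. In our conventions the induced connection of \cite{BCH} is the
torsion-free connection with
\begin{equation}\label{conn}
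\nabla\xi=0,\qquad
\nabla_{\partial_a}\partial_b=D_{\partial_a}\partial_b
+\bigl(u\,h_{ab}+\tfrac12k_{ab}\bigr)\xi .
\end{equation}
A supertranslation $X\mapsto X+\omega y+D\omega$ of the chart acts by
\begin{equation}\label{st}
u\mapsto u+\omega(y),\qquad k\mapsto k-2(DD\omega+\omega h),
\end{equation}
and so preserves the geodesic equation of (\ref{conn}).

Put
\[
F_{abc}=\tfrac12(D_ak_{bc}-D_bk_{ac}),\qquad F_b=h^{ac}F_{abc}.
\]
For the metric $\eta+\gamma$, the level sets of $\rho$ have lapse
$1+\sigma/\rho+\dots$ and shape operator
$\delta^a_b/\rho-k^a{}_b/2\rho^2+\dots$. The Gauss, Codazzi and Ricci
equations give the leading Ricci curvature \cite{BS,BCH}:
\begin{gather*}
R_{\rho\rho}\simeq-\rho^{-3}(D^2+3)\sigma,\qquad
R_{\rho a}\simeq-\rho^{-2}F_a,\\
R_{ab}\simeq\rho^{-1}\bigl[h_{ab}(D^2+3)\sigma-D^cF_{cab}+D_bF_a\bigr].
\end{gather*}
Commuting derivatives gives $D^aD^cF_{cab}=F_b$. Hence
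$\Ric(\eta+\gamma)=O(\rho^{-4})$ if and only if
\begin{equation}\label{first}
(D^2+3)\sigma=0,\qquad D^aF_{abc}=0,
\end{equation}
and then $F_b=0$. In particular every vacuum spacetime satisfies
(\ref{first}). The same computation shows that the leading parts of
$R_{\rho a\rho b}$ and $R_{abc\rho}$ are non-zero multiples of
$D_aD_b\sigma+\sigma h_{ab}$ and $F_{abc}$.

Since $\sigma$ and $H$ obey the same wave equation,
$4\pi\,\eta(P,L)=\oint(\sigma\dot H-H\dot\sigma)$ defines a Lorentz vector
$P$. Its components are
\begin{equation}\label{P}
P^0=\frac1{4\pi}\oint\sigma,\qquad P^i=-\frac1{4\pi}\oint\dot\sigma\,n^i .
\end{equation}
This is the ADM four-momentum, as is checked in (\ref{flux}) below.

\section{The Einstein--Yang structures}

A \emph{strong} structure on $({\rm Spi},g_4,\xi)$ is a torsion-free
connection with $\nabla g_4=0$ and $\nabla\xi=0$ \cite{DGHZ}. Take the
difference of two such connections and lower its upper index with $g_4$. The
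result is symmetric in one pair of indices and skew in another, so it
vanishes. The general strong structure is therefore
\[
\nabla\xi=0,\qquad
\nabla_{\partial_a}\partial_b=D_{\partial_a}\partial_b+\Sigma_{ab}(y,u)\,\xi ,
\]
with $\Sigma$ symmetric. Its Ricci tensor is
$(2h_{ab}+\partial_u\Sigma_{ab})\,dy^ady^b$. Thus $\nabla$ has the form
(\ref{conn}) exactly when it satisfies the Einstein equation
\begin{equation}\label{E}
\Ric(\nabla)=3g_4 .
\end{equation}
Its curvature is then
\[
R(U,V)W=g_4(V,W)U-g_4(U,W)V+F(U,V,W)\,\xi ,
\]
so that $\nabla R=DF\otimes\xi$. Every covariant slot of this tensor
annihilates $\xi$, so two such slots may be contracted with $h^{ab}$. Yang's
equation \cite{Yang}, which says that the curvature two-form is
divergence-free, therefore makes sense. It reads
\begin{equation}\label{Y}
D^aF_{abc}=0 .
\end{equation}
We call a strong structure \emph{Einstein--Yang} if it satisfies (\ref{E}) and
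(\ref{Y}).

\begin{theorem}
A strong pseudo-Carrollian structure on Spi is induced by a vacuum spacetime
if and only if it is Einstein--Yang. The spacetime can be chosen regular,
diffeomorphic to $\R^4$, causally geodesically complete and smooth at Spi.
\end{theorem}

Necessity only restates the known equations (\ref{first}); the content is
sufficiency. One may prescribe the mass aspect as well. In the next statement
$J(\sigma,k)\in\R^6$ is the quadratic expression (\ref{J}) below.

\begin{theorem}
Let $\nabla$ be Einstein--Yang and let $(D^2+3)\sigma=0$.
\begin{enumerate}
\item[(a)] Some vacuum spacetime induces $\nabla$ and has mass aspect
$\sigma$.
\item[(b)] It can be chosen smooth at Spi if and only if $J(\sigma,k)=0$.
\item[(c)] It can be chosen regular if and only if either $P$ is future
timelike, or $F=0$ and $\sigma\in T_4$.
\end{enumerate}
If $P$ is future timelike, it can be chosen regular, diffeomorphic to $\R^4$
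and causally geodesically complete, and also smooth at Spi when $J=0$.
\end{theorem}

Thus completeness imposes nothing on $(\nabla,\sigma)$ beyond the positive
energy theorem. It implies no parity condition, and each Einstein--Yang
structure occurs with every positive mass. The higher orders can be prescribed
too.

\begin{theorem}
Let $\bar g$ have the form (\ref{AF}), with $\Ric(\bar g)=O(\rho^{-\infty})$.
Then there is a vacuum spacetime with $g-\bar g=O(\rho^{-\infty})$. If $P$ is
future timelike, it can be chosen regular, diffeomorphic to $\R^4$ and
causally geodesically complete.
\end{theorem}

By Borel summation this applies to every formal solution of the form
(\ref{AF}) in powers of $1/\rho$ and $\log\rho$, including those of
\cite{BS,Beig}.

\section{Initial data}

\subsection{The constraints}

Let $(q,K)$ be initial data near $(\delta,0)$, where $2K$ is the future normal
derivative of $q$. We use variables $z=(e,p)$ of Landau--Lifshitz type,
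\[
e^{ij}=\delta^{ij}-(\det q)\,q^{ij},\qquad p^{ij}=K^{ij}-(\tr_qK)\,q^{ij}.
\]
The map $q\mapsto e$ is invertible near $\delta$, and to first order
$q-\delta$ equals $e^\circ=e-\frac12(\tr e)\delta$. By $z=O(w)$ we mean
$e=O(w)$ and $p=O(w/r)$. The vacuum constraints are $\Phi(z)=0$, where
\[
\Phi(z)=\Bigl(\det q\,\bigl[R(q)+\tfrac12(\tr_qp)^2-|p|_q^2\bigr],\
\operatorname{div}_qp\Bigr).
\]
Both $\det q\,R(q)$ and $\partial_i\partial_je^{ij}$ have principal part
$\det q\,(q^{ik}q^{jl}-q^{ij}q^{kl})\partial_i\partial_jq_{kl}$. The system is
therefore semilinear:
\begin{equation}\label{semi}
\Phi(z)=\cL z+\cN(z),\qquad
\cL z=(\partial_i\partial_je^{ij},\ \partial_jp^{ij}),
\end{equation}
where $\cN$ is a quadratic form in $(\partial e,p)$ whose coefficients are
smooth functions of $e$. Let $\cQ=(\cQ^0,\cQ^i)$ be this form with its
coefficients evaluated at $e=0$.

Suppose that $\cL z=0$ and that $Z$ is a Euclidean Killing field. The
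second-order part of the identity
$q(Z,\operatorname{div}_qp)=\operatorname{div}_q(pZ)-\frac12p^{ij}(L_Zq)_{ij}$
is
\begin{equation}\label{id}
Z_i\cQ^i(z)=\partial_jV^j-\tfrac12\,p\cdot L_Ze^\circ,\qquad
V^j=\bigl(e^\circ_{il}+\tfrac12\delta_{il}\tr e^\circ\bigr)Z^lp^{ij}.
\end{equation}

The ten \emph{moments} $M(f)$ of $f=(f^0,f^i)$ are the integrals over $\R^3$
of $Nf^0$ and $Z_if^i$. Here $N\in\{1,x^i\}$, and $Z$ runs through the
coordinate translations and rotations. Four of these weights have degree zero
and six have degree one.

\subsection{The leading term}

Let $(\sigma,k)$ satisfy (\ref{first}), and let $z_1=(e_1,p_1)$ be the leading
part of the data induced by (\ref{AF}) on $t=0$. It is homogeneous of degrees
$(-1,-2)$, and $\cL z_1=0$ by the Gauss--Codazzi equations. At $r=1$, in an
orthonormal frame, the leading parts of $q-\delta$ and $K$ are
\begin{gather*}
\gamma_{nn}=2\sigma,\qquad \gamma_{nA}=0,\qquad
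\gamma_{AB}=k_{AB}-2\sigma\delta_{AB},\\
K_{nn}=\dot\sigma,\qquad K_{nA}=\tfrac12k_{\tau A},\qquad
K_{AB}=\tfrac12\dot k_{AB}-\dot\sigma\delta_{AB}-\hat D_{(A}k_{B)\tau}.
\end{gather*}
Integrating by parts on the sphere and using
$2F_\tau=\hat D^Ak_{\tau A}-\dot k_{AA}=0$, we find
\begin{equation}\label{flux}
\oint n_i\partial_je_1^{ij}=\oint2\gamma_{nn}=16\pi P^0,\qquad
\oint p_1^{ij}n_j=\oint2\dot\sigma n^i=-8\pi P^i .
\end{equation}
These are the ADM integrals. Define
\begin{equation}\label{J}
J(\sigma,k)=\Bigl(\oint n^i\cQ^0(z_1),\ \oint Z_j\cQ^j(z_1)\Bigr),
\end{equation}
where $Z$ runs through the three rotations. We call $z$ \emph{smooth at
infinity} if $e$ and $rp$ are smooth in $(1/r,n)$ up to $1/r=0$.

\begin{lemma}\label{formal}
(i) The equation $\cL z_2=-\cQ(z_1)$ has a solution homogeneous of degrees
$(-2,-3)$ if and only if $J=0$.

(ii) For large $r$ there is $\bar z=z_1+O(r^{-2}\log r)$ with
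$\Phi(\bar z)=O(r^{-\infty})$. If $J=0$, it can be chosen smooth at infinity.
\end{lemma}

\begin{proof}
(i) On such homogeneous fields $\cL$ is a pair of differential operators on
$S^2$ with surjective principal symbols. Its range is therefore the orthogonal
complement of the kernel of its adjoint. Extend test fields $(N,Z)$ from the
sphere with homogeneity one. The divergence of a vector field of degree $-2$
has zero spherical mean, so the adjoint is
$(\partial_i\partial_jN,-\partial_{(i}Z_{j)})$. Its kernel consists of the
linear functions $N$ and the rotations $Z$.

(ii) With $E=r\partial_r$ one has
\begin{align*}
\partial_i\partial_j(x^ix^j\phi)&=(E+3)(E+4)\phi,\\
\partial_j(x^iW^j+x^jW^i-x^ix^j\psi)
&=(E+4)W^i+x^i\bigl[\partial_jW^j-(E+4)\psi\bigr].
\end{align*}
Thus $\cL z=f$ is solved by solving
\[
(E+3)(E+4)\phi=f^0,\qquad (E+4)W^i=f^i,\qquad (E+4)\psi=\partial_jW^j .
\]
Let $f$ be $r^{-m-2}$ times a polynomial in $\log r$ with coefficients in
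$C^\infty(S^2)$, where $m\ge2$. Then $e$ and $rp$ are $r^{-m}$ times such
polynomials. The degree in $\log r$ rises by at most one if $m=2$, and does
not rise if $m\ge3$.

Choose $z_m$ in this way to cancel the terms of order $r^{-m-2}$ in
$\Phi(z_1+\dots+z_{m-1})$. By (\ref{semi}) the remaining error has order
$r^{-m-3}$, up to logarithms. Let $\bar z$ be a Borel sum of $\sum z_m$. If
$J=0$, take $z_2$ from (i); then no logarithm appears.
\end{proof}

\begin{lemma}\label{cancel}
For every $k$ satisfying (\ref{Y}) there is a solution of $(D^2+3)\sigma=0$
with $J(\sigma,k)=0$ and $P$ future timelike.
\end{lemma}

\begin{proof}
First let $k=0$, so that $p_1=2\dot\sigma\,n\otimes n/r^2$. We claim that
\begin{equation}\label{J0}
J(\sigma,0)=-2\Bigl(\oint n^i\bigl(\dot\sigma^2+|\hat D\sigma|^2-3\sigma^2\bigr),\
\oint\dot\sigma\,Z\sigma\Bigr).
\end{equation}
The vanishing of these Noether charges is Beig's condition in the form found
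in \cite{CDV}. The second entry follows from (\ref{id}), since $V$ has degree
$-2$.

For the first entry, the proof of Lemma \ref{formal}(i) allows us to add any
homogeneous $z_2$ to $z_1$. So we may take $q=N^2dr^2+a^2d\Omega^2$ with
$N=1+\sigma/r$ and $a=r-\sigma$. The coordinate spheres are umbilic, with mean
curvature $\kappa=2/(aN)$, and
\[
R(q)=\frac{2-2\Delta\log a}{a^2}-\frac{2\Delta N}{a^2N}
-\frac{2\partial_r\kappa}{N}-\frac32\kappa^2
=\frac{10\sigma^2+\Delta(\sigma^2)+2\sigma\Delta\sigma}{r^4}+O(r^{-5}).
\]
The terms in $p_1$ contribute $-2\dot\sigma^2/r^4$. Integration against $n^i$
gives (\ref{J0}).

The Cauchy data of $\sigma$ at $\tau=0$ are free. Consider the family
\[
\sigma=1+Y+c\cdot n,\qquad \dot\sigma=Z'Y,\qquad Y=n_1n_2,
\]
where $c\in\R^3$ and $Z'$ is a rotation field. At $(c,Z')=0$ we have
$J(\sigma,0)=0$ by parity, and $P=(1,0,0,0)$. Since
$\oint n^i\hat DY\cdot\hat Dn^j=3\oint n^in^jY$, the derivative of
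(\ref{J0}) there is
\[
(c,Z')\longmapsto\Bigl(16\pi c^i,\ -2\oint(Z'Y)(ZY)\Bigr).
\]
It is invertible because no non-zero rotation field annihilates $Y$. By the
implicit function theorem, for small $\lambda>0$ the family contains a
$\sigma$ with $J(\sigma,\lambda k)=0$ and $P$ future timelike. As $J$ is
quadratic, $\sigma/\lambda$ is the required mass aspect.
\end{proof}

\subsection{Exact solutions}

Let $r_j=(3/2)^j$ and $\Omega_j=\{r_j\le r\le2r_j\}$ for $j\ge0$. For fields
on $\R^3$ which vanish for $r<1$, put
\[
\|f\|_{\nu,s}=\sup_j\,r_j^{\,s}\,\|f(r_j\,\cdot)\|_{H^\nu(1/2<r<2)} .
\]
For integers $\nu\ge2$, let $\cX^\nu_s$ be the space of pairs $z$ with norm
$\|e\|_{\nu+2,s}+\|p\|_{\nu+1,s+1}$. Let $\cY^\nu_s$ be the space of sources
with norm $\|f\|_{\nu,s+2}$.

Since $H^{\nu+1}$ is an algebra, (\ref{semi}) gives, for $s\ge1$,
\begin{equation}\label{gain}
\|\cN(z+z')-\cN(z)\|_{\cY^{\nu+1}_{s+1}}
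\le C\bigl(\|z\|_{\cX^\nu_1}+\|z'\|_{\cX^\nu_1}\bigr)\|z'\|_{\cX^\nu_s}.
\end{equation}
This holds on bounded subsets of $\cX^\nu_1$ on which $\sup|e|$ and $\sup|e'|$
stay below a small absolute constant. The gain of one derivative and one power
of $r$ is the reason for our choice of variables.

We use the following result of Mao, Oh and Tao \cite[Lemma 2.2]{MOT}, extended
from test functions by density. There is a linear operator $S_0$ on sources
supported in $\Omega_0$, with values supported in $\Omega_0$, such that
$\cL S_0f=f$ whenever $M(f)=0$. It is bounded from $H^\nu$ to
$H^{\nu+2}\times H^{\nu+1}$ for every $\nu$. Rescaling gives an operator $S_j$
on $\Omega_j$.

Choose smooth sources $\Theta_j(\mu)$, linear in $\mu\in\R^{10}$, supported in
$\Omega_j\cap\Omega_{j+1}$ and with moments $\mu$. We obtain them all by
rescaling $\Theta_0$.

\begin{lemma}\label{inverse}
There is a single linear operator $S$ with $\cL Sf=f$ which is bounded from
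$\cY^\nu_s\cap\ker M$ to $\cX^\nu_s$ for all $\nu\ge2$ and $s>2$.
\end{lemma}

\begin{proof}
Take a partition of unity $\psi_j$ on $\{r\ge1\}$, subordinate to the
$\Omega_j$ and uniformly smooth after rescaling. Put
\[
\mu_j=\sum_{i>j}M(\psi_if),\qquad
f_j=\psi_jf+\Theta_j(\mu_j)-\Theta_{j-1}(\mu_{j-1}),
\]
omitting the last term for $j=0$. Then $f_j$ is supported in $\Omega_j$,
$M(f_j)=0$ and $\sum f_j=f$.

For $f$ of unit norm, the components of $\mu_j$ of degree $d\in\{0,1\}$ are
bounded by $C\sum_{i>j}r_i^{1+d-s}\le C'r_j^{1+d-s}$. They enter $\Theta_j$
with a factor $r_j^{-3-d}$. Hence
$\|f_j(r_j\,\cdot)\|_{H^\nu}\le Cr_j^{-s-2}$, and the locally finite sum
$Sf=\sum S_jf_j$ has the stated properties.
\end{proof}

The next lemma supplies the gravitational waves which carry the mass.

\begin{lemma}\label{core}
Given $m>0$, there is an affine family $z^a$, $a\in\R^{10}$, of smooth
solutions of $\cL z=0$ supported in $\{1<r<2\}$, such that
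$M\cQ(z^0)=(-16\pi m,0,\dots,0)$ and $a\mapsto M\cQ(z^a)$ has invertible
derivative at $0$.
\end{lemma}

\begin{proof}
Take a non-zero transverse traceless tensor with small compact support, for
example a linearised Cotton--York tensor. Define its centre as the centre of
mass of its squared norm. Let $A$ be the sum of three disjoint translates of
it, centred at the vertices of an equilateral triangle inscribed in a great
circle of $r=3/2$. Normalise so that $\int|A|^2=16\pi m$. Note that
$\int x^i|A|^2=0$.

A Killing field with $L_ZA=0$ preserves each translate, and so vanishes at
three non-collinear points. Hence $Z=0$.

For $a=(a^0,a^i,Z')$, with $Z'$ a Euclidean Killing field, put
\[
z^a=\bigl(L_{Z'}A,\ (1+a^0)A+a^i\partial_iA\bigr).
\]
Both entries are transverse and traceless, and $\cQ(z^0)=(-|A|^2,0)$. At $a=0$
the derivatives of the moments with weights $1$, $x^i$ and $Z$ are
\[
-32\pi m\,a^0,\qquad 16\pi m\,a^i,\qquad \tfrac12\int L_ZA\cdot L_{Z'}A ,
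\]
the last by (\ref{id}). This last form is positive definite.
\end{proof}

\begin{proposition}\label{data}
Let $\bar z=z_1+O(r^{-2}\log r)$ and $\Phi(\bar z)=O(r^{-\infty})$. Then there
are smooth vacuum data $z=\bar z+O(r^{-\infty})$ outside a ball.

If $P=(m,0,0,0)$ with $m>0$, they can be chosen to be vacuum data on all of
$\R^3$. For any given $\nu$, a rescaling of them can then be made arbitrarily
small in $\cX^\nu_1$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth function which vanishes for $r\le2$ and equals $1$ for
$r\ge3$. Put
\[
\bar z_\epsilon(x)=\bigl(\bar e(x/\epsilon^2),\
\epsilon^{-2}\bar p(x/\epsilon^2)\bigr).
\]
As $\epsilon\to0$ we have $\epsilon^{-2}\chi\bar z_\epsilon\to\chi z_1$ in
$\cX^\nu_1$. Also
$\Phi(\bar z_\epsilon)(x)=\epsilon^{-4}\Phi(\bar z)(x/\epsilon^2)$, which on
$r\ge3$ is smaller than any power of $\epsilon/r$. It follows that
$\epsilon^{-2}\Phi(\chi\bar z_\epsilon)\to\cL(\chi z_1)$ in $\cY^\nu_3$.

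The limit has compact support. Its moments are fluxes of $z_1$ through any
sphere of radius $R>3$. The six moments of degree one are proportional to $R$
by homogeneity, and are independent of $R$, so they vanish. By (\ref{flux})
the other four are $(16\pi P^0,-8\pi P^i)$.

Suppose first that $P=(m,0,0,0)$. Put $\zeta=\epsilon z^a+\chi\bar z_\epsilon$
and define
\[
\Psi_\epsilon:\R^{10}\times(\cY^\nu_3\cap\ker M)\to\cY^\nu_3,\qquad
\Psi_\epsilon(a,f)=\epsilon^{-2}\Phi(\zeta+\epsilon^2Sf).
\]
This is defined on any given bounded set once $\epsilon$ is small. We have
\begin{equation}\label{Psi}
\Psi_\epsilon(a,f)=f+\epsilon^{-2}\Phi(\zeta)
+\epsilon^{-2}\bigl[\cN(\zeta+\epsilon^2Sf)-\cN(\zeta)\bigr].
\end{equation}
The last term is $O(\epsilon)$ by (\ref{gain}). The same product estimate
shows that its first derivatives in $(a,f)$ are $O(\epsilon)$. The two parts
of $\zeta$ have disjoint supports. Hence $\Psi_\epsilon$ converges in $C^1$,
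on bounded sets, to
\[
\Psi_0(a,f)=f+\cQ(z^a)+\cL(\chi z_1).
\]
By Lemma \ref{core}, $\cQ(z^0)+\cL(\chi z_1)$ lies in $\ker M$. So $\Psi_0$
has a zero with $a=0$, and its derivative there is invertible by the same
lemma. By the implicit function theorem $\Psi_\epsilon$ has a nearby zero
$(a,f)$ for all small $\epsilon$. The resulting solution
$\zeta+\epsilon^2Sf$ of the constraints is $O(\epsilon)$ in $\cX^\nu_1$.

Fix such an $\epsilon$. The field $\Phi(\zeta)$ is smooth and
$O(r^{-\infty})$. By (\ref{Psi}), (\ref{gain}) and Lemma \ref{inverse},
$f\in\cY^{\nu'}_s$ implies $f\in\cY^{\nu'+1}_{s+1}$ for all $\nu'\ge\nu$ and
$s\ge3$. Thus $Sf$ is smooth and $O(r^{-\infty})$. Undoing the rescaling
gives $z$.

For general $P$, omit $z^a$ and solve instead
\[
\epsilon^{-2}\Phi(\chi\bar z_\epsilon+\epsilon^2Sf)-\Theta_0(\mu)=0
\]
for $(\mu,f)$. The limiting map $f+\cL(\chi z_1)-\Theta_0(\mu)$ is an affine
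isomorphism, so the same argument applies. The constraints then hold for
$r>2$.
\end{proof}

\section{From initial data to Spi}

That a development contains all boosted directions is the boost theorem of
Christodoulou and O'Murchadha \cite{COM}. We also need a comparison with a
given approximate solution, and give a proof by scaling.

\begin{proposition}\label{evolve}
Let $\bar g$ have the form (\ref{AF}) and induce data $z_{\bar g}$ on $t=0$.
Let $z$ be smooth vacuum data on $\R^3$ or outside a closed ball. Suppose that
\[
\Ric(\bar g)=O(w/r^2),\qquad z-z_{\bar g}=O(w),
\]
where $w=r^{-2}\log r$ or $w=r^{-\infty}$. Then $z$ has a globally hyperbolic
vacuum development $(U,g)$, where $U\subset\R^4$ contains a neighbourhood of
Spi and $g-\bar g=O(w)$. If $\bar g$ is smooth at Spi and $z$ is smooth at
infinity, then $g$ is smooth at Spi.
\end{proposition}

\begin{proof}
Cut off $\bar g-\eta$ outside a smaller neighbourhood of Spi, so that $\bar g$
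becomes a metric on $\R^4$ uniformly close to $\eta$. We solve the quasilinear
wave system
\begin{equation}\label{red}
\Ric(g)-\tfrac12L_Vg=0,\qquad
V^\mu=g^{\alpha\beta}
\bigl(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta}\bigr).
\end{equation}
Its Cauchy data are fixed by $z$, by the lapse and shift of $\bar g$, and by
the condition $V=0$ at $t=0$. They differ from those of $\bar g$ by
$(O(w),O(w/r))$. At $g=\bar g$ the left side of (\ref{red}) is $\Ric(\bar g)$.

Call a double cone $\{|x-x_0|+c|t|<R\}$ \emph{good} if it carries a smooth
solution for which $dt$ is timelike and causal curves have coordinate speed
less than $c$. On a good cone the constraints and the Bianchi identity give
$V=0$ in the usual way, so $g$ is vacuum.

The solutions on two good cones agree on the overlap. Indeed, for the solution
with the smaller $c$, every causal curve from a point of the overlap to $t=0$
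stays in the overlap, so local uniqueness applies. The union $U$ of all good
cones therefore carries a vacuum metric, and $t=0$ is a Cauchy surface for it.
By local existence $U$ contains the whole initial surface.

Given $\theta<1$, choose $c>1$ and $c'<1$ with $c\theta<c'$. For $r_0=|x_0|$
consider the cone with $R=c'r_0$. It contains the points $(t,x_0)$ with
$|t|\le\theta r_0$. On it $r\ge(1-c')r_0+c|t|$, so it lies in $\{|t|\le r/c\}$
and $r$ is comparable with $r_0$.

Rescale this cone to unit size. As $r_0\to\infty$, the metric $\bar g$ tends
to $\eta$ in every $C^l$. The error in (\ref{red}) and the difference of the
Cauchy data are at most $C_l\,w(r_0)$ in $C^l$. All this is uniform in
$x_0/r_0$. By Cauchy stability the cone is good for large $r_0$. The energy
estimates for $g-\bar g$ and Sobolev's inequality then bound each of its
rescaled derivatives, for $|t|\le\theta r_0$, by a constant times $w(r_0)$.
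This is the statement $g-\bar g=O(w)$.

Under the last hypothesis, the rescaled coefficients and Cauchy data are
smooth in $\lambda=1/r_0$ up to $\lambda=0$. Solutions of (\ref{red}) depend
smoothly on parameters. Hence $g_{\mu\nu}(X/\lambda)$ is smooth in
$(\lambda,X)$ up to $\lambda=0$, which is smoothness at Spi.
\end{proof}

\section{Proofs of Theorems 1--3}

We use two global results.

\emph{Positive energy} \cite[Theorem 1.2]{BC}. Consider vacuum data on the
union of a compact set and an end, with $q-\delta=O(r^{-1})$ and
$K=O(r^{-2})$. Either they are data for Minkowski spacetime, or their ADM
four-momentum is future timelike.

\emph{Stability} \cite[Theorems 1.3 and 6.6, with zero scalar field]{IP}.
There is a fixed $\alpha\in(0,1/2)$ with the following property. Suppose that
vacuum data on $\R^3$ make the $L^2$ norms of
\[
x^{\beta'}\partial^\beta|\partial|^{1-\alpha}(q-\delta),\qquad
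x^{\beta'}\partial^\beta|\partial|^{-\alpha}K,\qquad
|\beta'|\le|\beta|\le203,
\]
sufficiently small. Then they have a development on $\R^4$ which stays close
to $\eta$ and is causally geodesically complete. (The cited theorems are
applied in both time directions.)

Data which are small in $\cX^{210}_1$ satisfy this hypothesis. After commuting
the weights through, each displayed field is a sum of Fourier multipliers of
degree $-\alpha$ applied to functions bounded by a small multiple of
$(1+r)^{-2}$. Such functions are small in $L^{6/(3+2\alpha)}$, because
$6/(3+2\alpha)>3/2$. The Hardy--Littlewood--Sobolev inequality then gives the
$L^2$ bounds.

\begin{proof}[Proof of Theorem 3]
By the Gauss--Codazzi equations $\Phi(z_{\bar g})=O(r^{-\infty})$.
Propositions \ref{data} and \ref{evolve} give the first assertion.

If $P$ is future timelike, pass to its rest frame; the notions of Section 2
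are Lorentz invariant. Proposition \ref{data} gives vacuum data on $\R^3$ to
which, after rescaling, the stability theorem applies. The resulting
development is causally geodesically complete, and so is the maximal one. By
\cite{CBG} the development $(U,g)$ of Proposition \ref{evolve} embeds in it.
This embedding provides the required chart.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Section 3, $\nabla$ has the form (\ref{conn}) and $(\sigma,k)$ satisfies
(\ref{first}).

(a) Lemma \ref{formal} and Proposition \ref{data} give vacuum data
$z=z_1+O(r^{-2}\log r)$ outside a ball. Apply Proposition \ref{evolve} with
$\bar g=\eta+\gamma$, whose Ricci tensor is $O(\rho^{-4})$, and with
$w=r^{-2}\log r$.

(b) If $J=0$, these data can be chosen smooth at infinity, and then $g$ is
smooth at Spi. Conversely, a vacuum metric smooth at Spi has data
$z_1+z_2+O(r^{-3})$ with $z_2$ homogeneous. The terms of degree $-4$ in the
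constraints give $\cL z_2=-\cQ(z_1)$, so $J=0$ by Lemma \ref{formal}.

(c) Suppose that the spacetime is regular and $P$ is not future timelike. By
(\ref{flux}) and the positive energy theorem it is flat. The leading curvature
found in Section 2 then vanishes, so $F=0$ and $\sigma\in T_4$.

Conversely, let $F=0$ and $\sigma=H=\eta(L,y)$. A Codazzi tensor on the simply
connected space $dS_3$ has a potential, so $k=2(DD\omega+\omega h)$. Put
$W=L\log\rho+\omega y+D(\omega+H)$. Then $L_W\eta=\gamma$ and
$\partial W=O(1/\rho)$. So $X\mapsto X+W$ embeds a sufficiently small
neighbourhood of Spi in Minkowski spacetime, with the required expansion. The
image of the distant part of $t=0$ has slope $O(1/r)$ and extends to a Cauchy
surface.

Finally, if $P$ is future timelike, apply Theorem 3 to the metric found in (a)
or (b). A change by $O(\rho^{-\infty})$ preserves $\sigma$, $k$ and smoothness
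at Spi.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Necessity was shown in Sections 2 and 3. For sufficiency, choose $\sigma$ by
Lemma \ref{cancel} and apply Theorem 2.
\end{proof}

\section{Kinematical groups}

When $F=0$, Spi is the Lorentzian kinematical spacetime of
\cite{Gibbons,FHPS}, and its group is the Poincar\'e group. We now ask how much
of this symmetry survives when $F\ne0$. Let ${\rm Aut}(\nabla)$ be the group of
maps $(y,u)\mapsto(\Lambda y,u+\omega(y))$, with $\Lambda\in SO_0(3,1)$, which
preserve $\nabla$.

\begin{theorem}
If $\nabla$ is induced by a vacuum spacetime and $F\neq0$, then
${\rm Aut}(\nabla)\cong\Gamma\ltimes T_4$, where $\Gamma$ is conjugate to a
proper closed subgroup of $SO(3)$. Thus ${\rm Aut}(\nabla)$ has dimension $4$
or $5$. Both values occur for causally geodesically complete spacetimes.
\end{theorem}

This resembles McCarthy's result on the compactness of BMS little groups
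\cite{McC}. The potentials and the Legendre expansion used in the proof are
familiar \cite{AH,CD,Troe}.

\begin{proof}
Let $\Gamma$ be the stabiliser of $F$. By (\ref{st}), $\Lambda$ lifts to an
automorphism exactly when $\Lambda^*k-k$ is a Codazzi tensor, that is, when
$\Lambda\in\Gamma$. The lift is unique up to $T_4$. If $\Gamma$ is compact,
averaging $k$ over $\Gamma$ changes it only by a supertranslation, so the
extension splits.

\emph{A potential.} Put $B_{dc}=\frac12\epsilon_d{}^{ab}F_{abc}$. It is
traceless. It is symmetric since $F_b=0$, and it is Codazzi by (\ref{Y}).
Hence $B=DD\beta+\beta h$ with $(D^2+3)\beta=0$.

The two-forms $F_{abc}D^cH$ are exact, with potentials $\frac12k_{bc}D^cH$.
Their periods over $\tau=0$ are non-zero multiples of $\oint\beta$ and
$\oint\dot\beta n^i$, so these integrals vanish. After subtracting a
translation, $\beta$ therefore contains only spherical harmonics with
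$l\ge2$. This fixes $\beta$ uniquely.

Every such $\beta$ arises. Its $\R^4$-valued two-form $F_{abc}D^cy^\mu$ is
closed and has no periods, so it has a potential. Adding a term
$d(w^cD_cy^\mu)$ brings the potential to the form $\frac12k_{bc}D^cy^\mu$. The
$y^\mu$-component of its exterior derivative vanishes, so $k$ is symmetric.

\emph{The limit at the light cone.} Write $\tilde\beta=\rho\beta=r\,b(v,n)$
with $v=t/r$. The Minkowski Hessian of $\tilde\beta$ is $\rho B$, so it is
$\Gamma$-invariant and traceless. With $\psi=b''$, where a prime is
$\partial_v$, the equation $\Box\tilde\beta=0$ and its $v$-derivatives read
\begin{equation}\label{leg}
\begin{gathered}
(1-v^2)\psi+2vb'=(\Delta+2)b,\qquad (1-v^2)\psi'=\Delta b',\\
\bigl((1-v^2)\psi'\bigr)'=\Delta\psi .
\end{gathered}
\end{equation}
Thus $\psi=\sum_{l\ge2,m}(a_{lm}P_l(v)+c_{lm}Q_l(v))Y_{lm}(n)$. The
coefficients are Wronskians at $v=0$, so they decrease rapidly in $l$. They do
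not all vanish, since by (\ref{leg}) $\psi=0$ would force $b=0$.

On $(-1,1)$ we have $|P_l|\le1$ and $|Q_l-P_l\operatorname{artanh}v|\le l$. So
$b$, $b'$ and their angular derivatives stay bounded as $v\to1$. Moreover
\[
\partial_\mu\partial_\nu\tilde\beta=r\psi\,\partial_\mu v\,\partial_\nu v
+\text{terms linear in $b$, $b'$ and their angular derivatives}.
\]
On the future light cone $\partial_\mu v=-X_\mu/r^2$. Near each of its points
$\operatorname{artanh}v+\log\rho$ is bounded. There are two cases.
\begin{itemize}
\item If some $c_{lm}\ne0$, then
$\partial_\mu\partial_\nu\tilde\beta/(-\log\rho)\to\phi X_\mu X_\nu$ at the
cone, where $\phi=r^{-3}\sum c_{lm}Y_{lm}$.
\item If all $c_{lm}=0$, then (\ref{leg}) shows that $b'$ and $b$ tend to zero
with their angular derivatives. So
$\partial_\mu\partial_\nu\tilde\beta\to\phi X_\mu X_\nu$, where
$\phi=r^{-3}\sum a_{lm}Y_{lm}$.
\end{itemize}
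In either case $\phi$ is a continuous, $\Gamma$-invariant function of degree
$-3$ on the future cone, and it is not identically zero.

\emph{Conclusion.} The integral of a function of degree $-2$ over a section of
the cone is Lorentz invariant. Hence $\Gamma$ fixes the future timelike vector
$\int|\phi|X^\mu\,d\Omega$. In its rest frame $\Gamma\subset SO(3)$. The
potential $\beta$ with $l\ge2$ in that frame is $\Gamma$-invariant and
non-zero, so $\Gamma\ne SO(3)$ and $\dim\Gamma\le1$.

Finally take $\psi=P_2(v)Y(n)$, with $Y$ a spherical harmonic of degree two.
The fixed vector is then parallel to $\partial_t$, and $\Gamma$ is the
stabiliser of $Y$ in $SO(3)$. It is one-dimensional for $Y=3n_3^2-1$ and finite
for $Y=n_1n_2$. Theorem 1 realises both structures.
\end{proof}

\end{document}
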